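\documentclass[10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb,float}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{note}[example]{Note}
\newtheorem{question}[example]{Question}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{corollary}[example]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ff}{\mathfrak{f}}

\title{\Large Fusion rings and fusion categories of minimal rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
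The degree of the Frobenius-Perron dimension of a fusion ring is at most its rank. Gannon and Schopieray asked whether equality occurs in every rank, for fusion rings and for fusion categories, and whether a fusion category attaining equality must be braided. We answer these questions. Fusion rings attain equality in every rank. Fusion categories do not: rank $7$ is impossible, with or without a pivotal structure, and it is the only impossible rank up to $12$. The even part of the $E_8$ subfactor attains equality and has no braiding. The obstruction in rank $7$ compares the norm of the dimension with twisted traces of its reciprocal and with the second Frobenius-Schur indicators.
\end{abstract}

\section{Introduction}

Each Galois conjugate of the Frobenius-Perron dimension of a fusion ring $R$ is the formal codegree of a character of $R$, and $R$ has at most $\mathrm{rank}(R)$ characters. Hence $[\Q(\FP(R)):\Q]\leq\mathrm{rank}(R)$. Following Gannon and Schopieray \cite[Definition 5.4]{GS}, we say that $R$ has \emph{minimal rank} when equality holds, and that a fusion category has minimal rank when its Grothendieck ring does. They asked whether minimal rank fusion rings, and minimal rank fusion categories, exist in every rank \cite[Question 5.5]{GS}. They also asked whether every minimal rank fusion category is braided \cite[Question 5.6]{GS}. The purpose of this paper is to answer both questions.

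The standard examples are the categories $\mathcal{T}_p:=\C(\mathfrak{sl}_2,p-2)_{\mathrm{ad}}$ of rank $(p-1)/2$ for odd primes $p$, and their products over distinct primes. Schopieray proved that the Galois group is transitive on the characters whenever some formal codegree has no rational integer divisor greater than $1$, and observed that this applies to these examples \cite[Section 4.1]{norm}. Ng, Wang and Zhang proved that, up to Galois conjugation of the factors, they are the only \emph{modular} categories with a transitive Galois action \cite{NWZ}. Without a braiding much less is known, and the classification of categorifiable fusion rings has only recently reached rank $4$ \cite{DPP}.

Theorem \ref{rings} constructs infinitely many minimal rank fusion rings in each rank $n\geq2$. Proposition \ref{eeight} answers the question on braidings in the negative. Our main result is Theorem \ref{seven}: there is no minimal rank fusion category of rank $7$. It makes no assumption on braidings, pivotal structures, fusion multiplicities, or the primes dividing the dimension. As a consequence, a minimal rank fusion category of rank $n\leq12$ exists if and only if $n\neq7$ (Corollary \ref{twelve}).

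The proof of Theorem \ref{seven} sets a norm against traces. The norm of the dimension is at least the discriminant of its field, so some conjugate of the dimension is large. In the other direction, Schopieray recently bounded the twisted traces of $1/\dim(\C)$ for spherical $\C$ by means of the congruence representation of the Drinfeld center \cite{block}. That bound does not exclude the field of degree $7$ and conductor $29$. We extend it in two ways. Proposition \ref{general} removes the spherical structure, using the center of the sphericalization as Meng, Schopieray and Yu do in \cite{MSY}. Proposition \ref{spherical} adds a second matrix coefficient, which records the second Frobenius-Schur indicators and is tied to the first by the Hecke operators at the prime $2$. The use of these indicators to rule out large dimensions goes back to Ostrik's work in small rank \cite{rank3}.

\begin{figure}[H]
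\[
\begin{array}{|c|c|c|c|}
\hline
\text{Notation}&\text{Meaning}&\text{Notation}&\text{Meaning}\\\hline\hline
\mathcal{O}(\C)&\text{simple objects of }\C&K(\C)&\text{Grothendieck ring}\\\hline
f&\FP(\C)&D&\dim(\C)\\\hline
\K&\Q(f)&\ff(\psi)&\text{conductor of }\psi\\\hline
N(\alpha)&\prod_\sigma\sigma(\alpha)&\Tr_\psi(\alpha)&\sum_\sigma\psi(\sigma)\sigma(\alpha)\\\hline
\end{array}
\]
\caption{Notation. Here $\sigma$ runs over the Galois group of the abelian field under discussion, and $\psi$ is a character of that group, identified with a primitive Dirichlet character.}
\end{figure}

\section{Preliminaries}

All fusion categories are over $\mathbb{C}$. Our general references are \cite{EGNO,ENO}.

\subsection{Formal codegrees and minimal rank}

A \emph{character} of a fusion ring $R$ is a ring homomorphism $\chi:R\to\mathbb{C}$. Distinct characters are linearly independent. On basis elements we have $\chi(X^*)=\overline{\chi(X)}$ and $|\chi(X)|\leq\FP(X)$. The \emph{formal codegree} of $\chi$ is $f_\chi:=\sum_X|\chi(X)|^2$. Distinct characters are orthogonal as functions on the basis, and $\sum_\chi1/f_\chi=1$ when $R$ is commutative \cite{codegrees}, \cite[Proposition 2.10]{rank3}.

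For a fusion category $\C$, the Frobenius-Perron dimensions of objects are cyclotomic integers \cite[Section 8]{ENO}. The ratio $\dim(\C)/\FP(\C)$ is an algebraic integer which is at most $1$. If it equals $1$, then $\C$ has a spherical structure whose dimensions are the Frobenius-Perron dimensions \cite[Propositions 8.22 and 8.23]{ENO}.

\begin{lemma}\label{basic}
Let $\C$ be a minimal rank fusion category of rank $n$. Then $\K=\Q(f)$ is a real abelian field. With $G:=\mathrm{Gal}(\K/\Q)$:
\begin{itemize}
\item[(a)] the numbers $\FP(X)$ for $X\in\mathcal{O}(\C)$ form a $\Q$-basis of $\K$;
\item[(b)] the characters of $K(\C)$ are $\sigma\circ\FP$ for $\sigma\in G$, their formal codegrees are $\sigma(f)$, and $\sum_\sigma1/\sigma(f)=1$;
\item[(c)] $N(f)\geq\mathrm{disc}(\K)$.
\end{itemize}
\end{lemma}

\begin{proof}
The field generated by the $\FP(X)$ is real and abelian, and it contains $\K$. Its embeddings give distinct characters, so its degree is at most $n$ and it equals $\K$. Thus $K(\C)$ has $n$ characters and is commutative, which gives (b).

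Let $A$ be the $n\times n$ matrix with entries $\sigma(\FP(X))$. Orthogonality says that $AA^t$ is diagonal with entries $\sigma(f)$. So $A$ is invertible, which gives (a). Moreover $N(f)=\det(A)^2$ is the discriminant of a full sublattice of the ring of integers of $\K$, which gives (c).
\end{proof}

\subsection{The modular representation of the center}\label{center}

In this subsection $\C$ is spherical of global dimension $D$. Let $\mathbb{L}$ be the field generated by the dimensions of its objects. It is a real abelian field, and we put $G:=\mathrm{Gal}(\mathbb{L}/\Q)$. Let $F:\mathcal{Z}(\C)\to\C$ be the forgetful functor. Write $s$ for the $S$-matrix of $\mathcal{Z}(\C)$ divided by $D$, and $T$ for the diagonal matrix of twists $\theta_Y$. These matrices act on the space $V$ with orthonormal basis $e_Y$, $Y\in\mathcal{O}(\mathcal{Z}(\C))$, and $s$ is symmetric and unitary. Put
\[
\fs:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
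\ft:=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
\fg:=\fs\ft^{-2}\fs^{-1}=\begin{pmatrix}1&0\\2&1\end{pmatrix},\quad
h_b:=\begin{pmatrix}b&0\\0&b^{-1}\end{pmatrix}.
\]
We use the following known facts. The first three are collected in \cite[Sections 2 and 3]{block}.

\begin{itemize}
\item[(Z1)] To each real-valued character $\chi$ of $K(\C)$ corresponds a simple object $A_\chi$ of $\mathcal{Z}(\C)$ with twist $1$ and dimension $D/f_\chi$, such that $s_{A_\chi,Y}=\chi(F(Y))/f_\chi$ for all $Y$. Distinct characters give distinct objects \cite[Theorems 2.5 and 2.13]{rank3}. We write $A_\sigma$ for the object attached to $\sigma\circ\dim$. Thus $A_1$ is the unit object and $s_{A_\sigma,Y}=\sigma(\dim(Y)/D)$.

\item[(Z2)] The assignments $\fs\mapsto s$, $\ft\mapsto T$ define a unitary representation $\rho$ of $\SL_2(\Z/M)$ on $V$. Here $M$ is any multiple of the order of $T$, and $\mathbb{L}\subseteq\Q(\zeta_M)$ \cite{NScong}.

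\item[(Z3)] For a character $\psi$ of $G$ put $u_\psi:=|G|^{-1/2}\sum_\sigma\psi(\sigma)e_{A_\sigma}$. These vectors are orthonormal and fixed by $T$, and $\rho(h_b)u_\psi=\psi(b)u_\psi$ for all $b\in(\Z/M)^\times$ \cite[Lemma 3.1]{block}. This rests on the Galois symmetry of \cite{DLN}.

\item[(Z4)] Let $\pi$ be a unitary representation of $\SL_2(\Z/\ell^k)$ with $\ell$ prime, and let $P$ be the orthogonal projection onto the $\ft$-fixed vectors. Suppose $u$ is $\ft$-fixed and $\pi(h_b)u=\alpha(b)u$ for all $b$, where $\alpha$ is a character. Then $\|P\pi(\fs)u\|\leq\ff(\alpha)^{-1/2}\|u\|$ \cite[Lemma 4.1]{block}.

\item[(Z5)] The second Frobenius-Schur indicator of $X\in\mathcal{O}(\C)$ lies in $\{0,\pm1\}$ and is given by $\nu_2(X)=D^{-1}\sum_Y\theta_Y^2\dim(Y)[F(Y):X]$ \cite[Theorem 4.1]{NSexp}.
\end{itemize}

\subsection{Sphericalization}\label{sph}

An arbitrary fusion category $\C$ of rank $n$ and global dimension $D$ has a \emph{sphericalization} $\tilde{\C}$; see \cite[Section 7.21]{EGNO} and \cite[Section 2]{MSY}. This is a spherical fusion category of rank $2n$ and global dimension $2D$, with a tensor functor $\tilde{\C}\to\C$. Each simple object of $\C$ has two simple lifts. They are exchanged by tensoring with an invertible object $\delta$ of dimension $-1$. A character $\chi$ of $K(\C)$ inflates to a character of $K(\tilde{\C})$ which sends $\delta$ to $1$ and has formal codegree $2f_\chi$. Finally, $\delta=F(z)$ for an object $z$ of $\mathcal{Z}(\tilde{\C})$ with $z\otimes z\cong\mathbf{1}$ and $\dim(z)=\theta_z=-1$.

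\section{Existence}

\subsection{Results on fusion rings}

\begin{lemma}\label{criterion}
Let $R$ be a fusion ring of rank $n$ and let $x$ be a nonnegative integer combination of its basis. Suppose $\FP(x)$ has degree $n$ and exceeds the absolute value of each of its other conjugates. Then $R$ has minimal rank.
\end{lemma}

\begin{proof}
The field generated by the $\FP(X)$ has degree at most $n$, so it equals $\Q(\FP(x))$. Let $\sigma$ be an embedding of this field other than the identity. Then $|\sigma(\FP(X))|\leq\FP(X)$ for every basis element $X$, and the inequality is strict for some $X$ occurring in $x$. Hence $|\sigma(\FP(R))|<\FP(R)$. So only the identity embedding fixes $\FP(R)$, which therefore has degree $n$.
\end{proof}

Define polynomials by $U_{-1}=0$, $U_0=1$ and $U_{j+1}=xU_j-U_{j-1}$. With $x=\xi+\xi^{-1}$ we have $U_j=(\xi^{j+1}-\xi^{-j-1})/(\xi-\xi^{-1})$.

\begin{theorem}\label{rings}
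For integers $n\geq2$ and $a\geq3$, the ring $R_{n,a}:=\Z[x]/(U_n-aU_{n-1})$ with basis $U_0,\ldots,U_{n-1}$ is a minimal rank fusion ring of rank $n$.
\end{theorem}

\begin{proof}
We first show that for $0\leq l\leq n-2$ the following holds in $R_{n,a}$:
\begin{equation}\label{reduce}
U_{n+l}=aU_{n-1-l}+(a^2-1)\sum_{j=0}^{l-1}a^jU_{n-l+j}.
\end{equation}
The case $l=0$ is the defining relation. For $l\geq1$, multiply that relation by $U_l-U_{l-2}=\xi^l+\xi^{-l}$ to get
\[
U_{n+l}=aU_{n+l-1}+aU_{n-1-l}-U_{n-l}.
\]
Then (\ref{reduce}) follows by induction.

The right side of (\ref{reduce}) has nonnegative coefficients and does not involve $U_0$. In $\Z[x]$ we have $U_iU_j=U_{|i-j|}+U_{|i-j|+2}+\cdots+U_{i+j}$. So the structure constants of $R_{n,a}$ are nonnegative, and the coefficient of $U_0$ in $U_iU_j$ is $\delta_{ij}$. Thus $R_{n,a}$ is a fusion ring with trivial duality.

Multiplication by $x$ is given by the adjacency matrix of a path on $n$ vertices, with $a$ added to the last diagonal entry. Its characteristic polynomial is $U_n-aU_{n-1}$, and its largest eigenvalue is $\FP(x)\geq a$. The eigenvalues of the path lie in $(-2,2)$. By interlacing, so do the other $n-1$ eigenvalues of $x$.

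Suppose $U_n-aU_{n-1}$ is reducible. Then some irreducible factor has all its roots in $(-2,2)$. Write one such root as $\xi+\xi^{-1}$. Then $\xi\neq\pm1$ is an algebraic integer whose conjugates all lie on the unit circle, and
\[
\xi^{n+1}-\xi^{-n-1}=a(\xi^n-\xi^{-n}).
\]
The two sides are nonzero, since otherwise $\xi^2=1$. Taking norms gives $a\leq2$, a contradiction. So the polynomial is irreducible, and Lemma \ref{criterion} applies to $x$.
\end{proof}

\subsection{Results on fusion categories}

\begin{example}\label{tp}
For an odd prime $p$, the category $\mathcal{T}_p$ has rank $(p-1)/2$ and contains an object of Frobenius-Perron dimension $2\cos(\pi/p)$. By Lemma \ref{criterion} it has minimal rank. The fields attached to distinct primes are linearly disjoint, so the lemma also applies to products over distinct primes. These are the examples of \cite[Section 4.1]{norm}. The primes $3,5,7,11,13,17,19,23$ give the ranks $1,2,3,5,6,8,9,11$. The products $\mathcal{T}_5\boxtimes\mathcal{T}_{11}$ and $\mathcal{T}_5\boxtimes\mathcal{T}_{13}$ give the ranks $10$ and $12$.
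\end{example}

Rank $4$ is supplied by the even part $\mathcal{E}$ of a subfactor with principal graph $E_8$ \cite{izumi}. The absence of a braiding on $\mathcal{E}$ is familiar in subfactor theory, and we include a short proof.

\begin{proposition}\label{eeight}
The fusion category $\mathcal{E}$ has minimal rank $4$ and admits no braiding.
\end{proposition}

\begin{proof}
The graph $E_8$ has four even vertices, so $\mathcal{E}$ has rank $4$. It contains an object of dimension $4\cos^2(\pi/30)-1=1+2\cos(\pi/15)$. The other conjugates of this number are $1+2\cos(j\pi/15)$ for $j=7,11,13$. So Lemma \ref{criterion} applies.

Suppose $\mathcal{E}$ is braided. Objects of its symmetric center have integer Frobenius-Perron dimensions \cite[Section 9.9]{EGNO}, so that center is trivial by Lemma \ref{basic}(a). Being unitary, $\mathcal{E}$ is then modular, and its Galois action is transitive by Lemma \ref{basic}(b). By \cite{NWZ}, such a category is a product of Galois conjugates of the $\mathcal{T}_p$ for distinct primes $p\geq5$. No such product has rank $4$.
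\end{proof}

\section{Two inequalities for twisted traces}

\subsection{Local estimates}

We keep the notation of Section \ref{center}. Choose $M=2^kM_o$ with $M_o$ odd and $k\geq2$. Then $\SL_2(\Z/M)=\Gamma_2\times\Gamma_o$, where $\Gamma_2=\SL_2(\Z/2^k)$ and $\Gamma_o=\SL_2(\Z/M_o)$. We write elements accordingly as $g=g_2g_o$. Let $P_o$ be the orthogonal projection onto the vectors fixed by $\ft_o$, and put
\[
\Theta:=P_o\,\rho(\fs_o)\,P_o.
\]
Both $P_o$ and $\Theta$ commute with $\rho(\Gamma_2)$.

\begin{lemma}\label{odd}
Let $\psi$ be a character of $G$ of odd conductor. Then $\|\Theta u_\psi\|\leq\ff(\psi)^{-1/2}$. For $b\equiv1\pmod{2^k}$, the element $h_b$ acts on $\Theta u_\psi$ by $\overline{\psi(b)}$.
\end{lemma}

\begin{proof}
The operator $\Theta$ is the product of the analogous operators for the primes $\ell\mid M_o$. Each of these commutes with the factors of $\SL_2(\Z/M)$ at the other primes. So (Z4) can be applied one prime at a time, which gives the bound. The second claim holds because $h_b$ normalizes $\langle\ft_o\rangle$ and $h_b\fs_o=\fs_oh_b^{-1}$.
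\end{proof}

For $0\leq j\leq k$, let $B_j\subseteq\Gamma_2$ be the subgroup of matrices whose lower left entry is divisible by $2^j$. Let $E_j$ be the orthogonal projection onto the $B_j$-fixed vectors. The smallest of these groups, $B_k$, is generated by $\ft_2$ and the diagonal matrices.

\begin{lemma}\label{two}
For $\zeta\in\mathbb{C}$ with $|\zeta|=1$, the operator $E_k\bigl(\rho(\fs_2)+\tfrac{1}{2}\zeta\rho(\fg_2)\bigr)E_k$ has norm at most
\[
m(\zeta):=\max\bigl\{\,|1+\zeta/2|,\ |1-\zeta|/2\,\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $g\in\Gamma_2$ have first column $(\alpha,c)^t$. Left multiplication by a power of $\ft_2$ adds a multiple of $c$ to $\alpha$. If $c$ is odd, we can arrange $\alpha=0$, and then $g\in\fs_2B_k$. If $c\equiv2\pmod4$, then $\alpha$ is odd, we can arrange $c=2\alpha$, and then $g\in\fg_2B_k$. Hence
\[
B_0\setminus B_1=B_k\fs_2B_k\qquad\text{and}\qquad B_1\setminus B_2=B_k\fg_2B_k.
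\]
Now $E_k\rho(g)E_k$ is the average of $\rho$ over $B_kgB_k$. Since $[B_0:B_1]=3$ and $[B_1:B_2]=2$, we obtain
\[
E_k\rho(\fs_2)E_k=\tfrac12(3E_0-E_1),\qquad E_k\rho(\fg_2)E_k=2E_1-E_2.
\]
The projections $E_0$, $E_1-E_0$, $E_2-E_1$ and $1-E_2$ are mutually orthogonal. On their images our operator acts by $1+\zeta/2$, $(\zeta-1)/2$, $-\zeta/2$ and $0$ respectively. As $|1+\zeta/2|\geq1/2$, the claim follows.
\end{proof}

\subsection{Results on general fusion categories}

\begin{proposition}\label{general}
Let $\C$ be a minimal rank fusion category, not assumed pivotal. Then $D\in\K$, every conjugate of $D$ is positive, and $\sum_\sigma1/\sigma(D)=1$. For every character $\psi$ of $\mathrm{Gal}(\K/\Q)$ of odd conductor,
\begin{equation}\label{joint}
|\Tr_\psi(1/f)|^2+|\Tr_\psi(1/D)|^2\leq\frac{2}{\ff(\psi)}.
\end{equation}
\end{proposition}

\begin{proof}
Let $n$ be the rank of $\C$. We apply Section \ref{center} to $\tilde{\C}$, with dimension field $\mathbb{L}$. The inflation of $\FP$ has formal codegree $2f$, so by (Z1) there is an object of dimension $D/f$. Since $D\in\mathbb{L}$, it follows that $\K\subseteq\mathbb{L}$.

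The conjugates of the dimension character of $\tilde{\C}$ are linearly independent and send $\delta$ to $-1$. So they are determined by their values on one lift of each simple object of $\C$, and there are at most $n$ of them. Hence $\mathbb{L}=\K$.

We have now found $2n$ characters of $K(\tilde{\C})$, with formal codegrees $2\tau(f)$ and $2\tau(D)$ for $\tau\in\mathrm{Gal}(\K/\Q)$. So $K(\tilde{\C})$ is commutative and the reciprocals of these positive numbers sum to $1$. With Lemma \ref{basic}(b) this proves the first assertions.

Consider the $4n$ simple objects $A_\chi$ and $z\otimes A_\chi$, where $\chi$ runs over these $2n$ characters. They are distinct, because the former have positive dimension and the latter negative dimension. Their twists are $\pm1$, because $\theta_z=-1$ and the double braiding of $z$ with a simple object is $\pm1$. Since $\ft_o$ is an even power of $\ft$, it fixes the corresponding basis vectors.

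By (Z1), the coordinate of $su_\psi$ at $Y$ is $n^{-1/2}\,\Tr_\psi(\dim(Y)/2D)$. At $Y=A_\chi$ and at $Y=z\otimes A_\chi$ its square modulus is $n^{-1}|\Tr_\psi(1/f_\chi)|^2$. Summing over the $4n$ objects and using Lemma \ref{odd} gives
\[
\tfrac12|\Tr_\psi(1/f)|^2+\tfrac12|\Tr_\psi(1/D)|^2\leq\|P_osu_\psi\|^2=\|\rho(\fs_2)\Theta u_\psi\|^2\leq\frac1{\ff(\psi)}.\qedhere
\]
\end{proof}

\begin{note}
Equality holds in (\ref{joint}) for $\mathcal{T}_5$ and the quadratic character of conductor $5$. There $f=D=(5+\sqrt5)/2$, and both terms on the left are $1/5$.
\end{note}

\subsection{Results on spherical fusion categories}

\begin{proposition}\label{spherical}
Let $\C$ be a spherical fusion category whose dimension field has odd conductor and Galois group $G$. Assume $\sum_{\sigma\in G}1/\sigma(D)=1$. Then
\begin{equation}\label{indicator}
|G|\left(\frac1D+\frac12\sqrt{\frac{|\mathcal{O}(\C)|}{D}}\right)\geq\frac32-\sum_{\psi\neq1}\frac{m(\psi(2))}{\sqrt{\ff(\psi)}}.
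\end{equation}
\end{proposition}

\begin{proof}
Let $e$ be the basis vector of the unit object and put $\Omega:=\rho(\fs)+\frac12\rho(\fg)$. We compute $\langle\Omega e,e\rangle$ in two ways.

First, $\langle\rho(\fs)e,e\rangle=1/D$. The vector $s^{-1}e$ has coordinates $\dim(Y)/D$. By (Z5), and because the indicators and dimensions are real,
\[
\langle\rho(\fg)e,e\rangle=\frac1{D^2}\sum_Y\theta_Y^{-2}\dim(Y)^2=\frac1D\sum_{X\in\mathcal{O}(\C)}\nu_2(X)\dim(X).
\]
By the Cauchy-Schwarz inequality this has absolute value at most $\sqrt{|\mathcal{O}(\C)|/D}$. So $|G|\langle\Omega e,e\rangle$ is real and at most the left side of (\ref{indicator}).

Second, $e=|G|^{-1/2}\sum_\psi u_\psi$, so
\[
|G|\langle\Omega e,e\rangle=\sum_{\psi,\varphi}\langle\Omega u_\psi,u_\varphi\rangle.
\]
By (Z1) we have $s_{A_\sigma,A_\tau}=\sigma\tau(1/D)$, so our assumption gives $\langle su_1,u_1\rangle=1$. As $s$ is unitary, $su_1=u_1$. Thus $u_1$ is fixed by the whole group, and the term $\psi=\varphi=1$ equals $3/2$.

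For the other terms, choose $j$ with $2j\equiv1\pmod{M_o}$, and $b$ with $b\equiv2\pmod{M_o}$ and $b\equiv1\pmod{2^k}$. Multiplying matrices modulo $M_o$ gives $\fg_o=\ft_o^j\,\fs_o\,h_b\,\ft_o^j$. By (Z3),
\[
\langle\Omega u_\psi,u_\varphi\rangle=\bigl\langle\bigl(\rho(\fs_2)+\tfrac12\psi(2)\rho(\fg_2)\bigr)\Theta u_\psi,\,u_\varphi\bigr\rangle.
\]
The diagonal matrices of $\Gamma_o$ commute with $\Gamma_2$, and they separate the characters of $G$ because all conductors are odd. So by Lemma \ref{odd} this term vanishes unless $\varphi=\overline\psi$.

Again because the conductors are odd, $B_k$ fixes $u_\psi$ and $u_{\overline\psi}$, and hence also $\Theta u_\psi$. Lemmas \ref{odd} and \ref{two} now give
\[
|\langle\Omega u_\psi,u_{\overline\psi}\rangle|\leq m(\psi(2))\,\ff(\psi)^{-1/2}.
\]
So $|G|\langle\Omega e,e\rangle$ is at least the right side of (\ref{indicator}).
\end{proof}

\section{Rank seven}

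We need one numerical lemma. It says that seven numbers with mean $1$ and small product have large variance, and that if the variance is not much larger, one of them is very small.

\begin{lemma}\label{numerical}
Let $0<x_1\leq\cdots\leq x_7$ have sum $7$ and product less than $0.0014$. Put $Q:=\sum_i(x_i-1)^2$.
\begin{itemize}
\item[(a)] We have $Q\geq1.1$.
\item[(b)] If $Q\leq1.8$, then $x_1<0.002$.
\end{itemize}
\end{lemma}

\begin{proof}
The function
\[
c(x):=\frac{x-1-\log x}{(x-1)^2}=\int_0^1\frac{t\,dt}{1+t(x-1)}
\]
is decreasing on $(0,\infty)$. So for $x\geq x_0>0$ we have
\begin{equation}\label{log}
\log x\geq(x-1)-c(x_0)(x-1)^2.
\end{equation}
We use the values $c(0.028)<3$, $c(0.19)<1.3$ and $\log0.0014<-6.57$. Put $\beta:=1-x_1$, so that $0\leq\beta<1$ and $\sum_{i\geq2}(x_i-1)=\beta$.

(a) By Cauchy-Schwarz, $Q\geq\frac76\beta^2$. If $Q<1.1$, then $x_1>0.028$. Summing (\ref{log}) over all $i$ gives $\sum_i\log x_i>-3.3$, a contradiction.

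(b) If $x_2<1$, then $Q\geq(2+\frac45)(1-x_2)^2$ by Cauchy-Schwarz. So $x_2>0.19$ in all cases. Summing (\ref{log}) over $i\geq2$ gives
\[
-6.57>\log x_1+\beta-1.3(1.8-\beta^2),
\]
that is, $\log x_1<-4.23-\beta-1.3\beta^2$. In particular $x_1<0.015$, so $\beta>0.985$. Substituting this back gives $\log x_1<-6.47$, and hence $x_1<0.002$.
\end{proof}

\begin{theorem}\label{seven}
There is no minimal rank fusion category of rank $7$. Equivalently, a fusion category whose Frobenius-Perron dimension has degree $7$ has rank at least $8$.
\end{theorem}

\begin{proof}
Suppose $\C$ is such a category. By Lemma \ref{basic}, $\K$ is cyclic of degree $7$; let $G$ be its Galois group. The six nontrivial characters of $G$ share one conductor $\ff$, and $\mathrm{disc}(\K)=\ff^6$ by the conductor-discriminant formula \cite[Theorem 3.11]{wash}. The integer $\ff$ is a product of distinct factors, each equal to $49$ or to a prime congruent to $1$ modulo $7$. So $\ff$ is odd, and either $\ff=29$ or $\ff\geq43$.

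The number $f$ is the largest of its conjugates. Replacing $\C$ by a Galois conjugate does not change $K(\C)$, so we may assume that $D$ is also the largest of its conjugates. For $\sigma\in G$ put
\[
x_\sigma:=7/\sigma(f),\qquad y_\sigma:=7/\sigma(D).
\]
Then $x_1$ and $y_1$, indexed by the identity of $G$, are the smallest members of these two families.

\medskip
\emph{The conductor is $29$.} Each family has sum $7$, by Lemma \ref{basic}(b) and Proposition \ref{general}. Since $\varepsilon:=D/f$ is a totally positive algebraic integer, Lemma \ref{basic}(c) gives $N(D)\geq N(f)\geq29^6$. So each family has product at most $7^7/29^6<0.0014$, and Lemma \ref{numerical} applies to both.

Let $Q_x$ and $Q_y$ be the corresponding sums of squares. Parseval's identity gives $Q_x=7\sum_{\psi\neq1}|\Tr_\psi(1/f)|^2$, and likewise for $Q_y$ with $D$ in place of $f$. Summing (\ref{joint}) over the six nontrivial characters and using Lemma \ref{numerical}(a),
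\[
2.2\leq Q_x+Q_y\leq84/\ff.
\]
Hence $\ff=29$ and $Q_x+Q_y<2.9$. Each of $Q_x$ and $Q_y$ is therefore less than $1.8$, and Lemma \ref{numerical}(b) gives
\begin{equation}\label{tiny}
x_1<0.002,\qquad y_1<0.002.
\end{equation}

\medskip
\emph{The category is spherical.} With $\beta=1-x_1>0.998$ we have
\[
\sum_{\sigma\neq1}\bigl(x_\sigma-\tfrac76\bigr)^2=Q_x-\beta^2-\tfrac13\beta+\tfrac16<Q_x-1.16,
\]
and the same bound holds for $y$. So for $\sigma\neq1$ we have $(x_\sigma-\frac76)^2+(y_\sigma-\frac76)^2<0.58$. By Cauchy-Schwarz,
\[
x_\sigma-4y_\sigma<-\tfrac72+\sqrt{17\cdot0.58}<0.
\]
Thus $\sigma(\varepsilon)=x_\sigma/y_\sigma<4$ for $\sigma\neq1$, while $\varepsilon\leq1$. All conjugates of $\varepsilon$ therefore lie in $(0,4)$.

By Kronecker's theorem, $\varepsilon=2+\xi+\xi^{-1}$ for a root of unity $\xi$. If $\varepsilon$ were irrational it would generate $\K$, and $\xi$ would have degree $14$. But $14$ is not a value of Euler's totient function. So $\varepsilon$ is a positive rational integer, and $\varepsilon=1$. Hence $\C$ has a spherical structure with $\dim=\FP$, whose dimension field is $\K$.

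\medskip
\emph{The indicators give a contradiction.} We may now apply Proposition \ref{spherical} with $D=f$. By (\ref{tiny}), the left side of (\ref{indicator}) is
\[
x_1+\tfrac72\sqrt{x_1}<0.16.
\]
The nontrivial characters of $G$ have kernel $\{\pm1,\pm12\}$ in $(\Z/29)^\times$, which does not contain $2$. So $\psi(2)$ runs through the six primitive seventh roots of unity. With $\zeta=\exp(2\pi i/7)$ we have
\begin{align*}
m(\zeta^{\pm1})&=\sqrt{\tfrac54+\cos\tfrac{2\pi}7}<1.37,\\
m(\zeta^{\pm2})&=\sqrt{\tfrac54+\cos\tfrac{4\pi}7}<1.02,\\
m(\zeta^{\pm3})&=\sin\tfrac{3\pi}7<0.98.
\end{align*}
So the right side of (\ref{indicator}) exceeds $\frac32-6.74/\sqrt{29}>0.24$. This is a contradiction.
\end{proof}

\begin{corollary}\label{twelve}
Let $1\leq n\leq12$. A minimal rank fusion category of rank $n$ exists if and only if $n\neq7$.
\end{corollary}

\begin{proof}
Combine Example \ref{tp}, Proposition \ref{eeight} and Theorem \ref{seven}.
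\end{proof}

\section{Discussion}

Our results settle Questions 5.5 and 5.6 of \cite{GS} as they were posed. They also show that the obstruction in rank $7$ is categorical, since the rings $R_{7,a}$ have minimal rank. They do not determine the whole set of ranks of minimal rank fusion categories.

The first rank we leave undecided is $13$. The smallest conductor of a cyclic field of that degree is $53$, and for this field the right side of (\ref{indicator}) is negative. In general, for a prime rank $n$, our inequalities are informative only when the conductor is at least a fixed multiple of $n^2$. Larger ranks will need another idea.

\begin{question}
Let $n$ be an odd prime. If a minimal rank fusion category of rank $n$ exists, must $2n+1$ be prime?
\end{question}

In rank $7$ we obtained a spherical structure from a numerical estimate. The proof of Proposition \ref{general} shows that in every rank the global dimension lies in $\Q(\FP(\C))$ and its reciprocal has trace $1$. Since fusion categories without pivotal structures are now known to exist \cite{LZ}, the following question is a natural one.

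\begin{question}
Does every minimal rank fusion category admit a spherical structure?
\end{question}

\end{document}
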